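# A hyperbola and its asymptotes: a short proof of Bacher's formula for Schrödinger operators on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bacher expressed the number of invertible Schrödinger operators of a tree over $\mathbb F_q$ through the characteristic polynomial of the tree. We give a half-page proof. Its only counting step is that a hyperbola over $\mathbb F_q$ has $q$ fewer points than its pair of asymptotes. The same step gives the distribution of the determinant for every forest. We also give short proofs of Bacher's formulas for cycles and complete graphs.

## 1. Introduction

Let $G$ be a finite simple graph with vertex set $V$, adjacency matrix $A_G$ and characteristic polynomial $\chi_G(\lambda)=\det(\lambda I-A_G)\in\mathbb Z[\lambda]$. A *Schrödinger operator* on $G$ over $\mathbb F_q$ is a matrix $\operatorname{diag}(x)+A_G$ with $x\in\mathbb F_q^V$. Put
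$$D_G=\det(\operatorname{diag}(x)+A_G),\qquad N(G)=\#\{x\in\mathbb F_q^V: D_G\neq0\}.$$
For a subgraph we restrict $x$ to its vertices. The graph with no vertices has $D=N=1$.

**Theorem 1** (Bacher [1, Theorem 1.1]). *For every prime power $q$ and every tree $T$ with $n$ vertices,*
$$N(T)=\left(-\sqrt{-q}\right)^n\chi_T\!\left(\sqrt{-q}+1/\sqrt{-q}\right).$$

### Previous work

The only proof for all $q$ that I know in the literature is Bacher's [1, §§2–3]. It has four stages:

1. It introduces "local invariants" of rooted trees, based on operations that create, extend, merge and unroot trees.
2. It allows arbitrary non-zero entries on the edges, sorts the resulting matrices into four classes, and follows the four class sizes through these operations.
3. It returns to Schrödinger operators by an orbit and stabiliser count for a torus action.
4. It identifies the resulting local invariant with the one given by $\chi_T$.

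For $q=2$ there is a shorter route. In that case $N(G)$ is the coefficient of $z^{|V|}$ in the partial Petrial polynomial, which enumerates the operators by rank. The leaf recurrence of Deng, Jin and Yan [2] for this polynomial gives $N(G)=N(G-v)+2N(G-u-v)$ when $v$ is a leaf with neighbour $u$. The case $q=2$ of Theorem 1 follows by induction. Their method is Gaussian elimination at a leaf, as in the algorithm of Jacobs and Trevisan [4], and it can be adapted to other $q$. Feng, Guo and Yan [3] obtain an edge recurrence over $\mathbb F_2$ using Schur complements and auxiliary graphs.

### What is new

The contribution is a proof of Theorem 1 through the following recurrence, which I have not seen elsewhere. A *bridge* is an edge that lies on no cycle.

**Lemma 2.** *If $e=uv$ is a bridge of any graph $G$, then*
$$N(G)=N(G-e)+q\,N(G-u-v).$$

The proof needs none of Bacher's four stages. It also needs no leaf, pivot or row operation. It compares two conics in a plane, and it works uniformly in all characteristics.

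Section 2 contains the entire proof of Lemma 2 and Theorem 1. The remaining sections are supplements. Section 3 refines Theorem 1 by counting operators with a prescribed determinant. Sections 4 and 5 reprove the other two enumeration theorems of [1].

The determinant identity (1) below is classical; for characteristic polynomials see Schwenk [6]. Counting zeros of a polynomial through variables in which it is affine is also a standard device; see Stembridge [7].

## 2. The proof

Let $e=uv$ be a bridge of $G$. Over any field, for any diagonal matrix $\Delta$ and any scalar $r$,
$$\det(\Delta+rA_G)=\det(\Delta+rA_{G-e})-r^2\det(\Delta'+rA_{G-u-v}),\tag{1}$$
where $\Delta'$ is $\Delta$ without the rows and columns $u,v$. Indeed, expand the left side over the permutations that send each vertex to itself or to a neighbour. Those that do not use $e$ give the first term. Since $e$ lies on no cycle, all the others contain the transposition $(u\,v)$, and they give the second term.

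**Proof of Lemma 2.** Fix all diagonal entries except $x_u$ and $x_v$. This fixes $c=D_{G-u-v}$. The operator of $G-e$ is block diagonal, with $u$ and $v$ in different blocks. Together with (1) for $r=1$, this gives
$$D_{G-e}=XY,\qquad D_G=XY-c,\qquad\text{where } X=ax_u+b,\quad Y=a'x_v+b'$$
for constants $a,b,a',b'$. Here $aa'=c$, since both are the coefficient of $x_ux_v$ in $D_{G-e}$.

If $c=0$, then $D_G=D_{G-e}$. If $c\ne0$, then $(X,Y)$ runs once through $\mathbb F_q^2$ as $(x_u,x_v)$ does. The equation $XY=0$ has $2q-1$ solutions, while $XY=c$ has $q-1$.

So adding the edge $e$ gains $q$ invertible operators for each of the $N(G-u-v)$ choices of fixed entries with $c\ne0$, and changes nothing for the other choices. ∎

**Proof of Theorem 1.** Let $r\in\mathbb C$ satisfy $r^2=-q$. For a forest $F$ with $n$ vertices put
$$R(F)=(-r)^n\chi_F(r+1/r)=\det\big((q-1)I+rA_F\big).$$
If $F$ has no edges, then $N(F)=(q-1)^n=R(F)$. Otherwise any edge $e=uv$ is a bridge, and (1) gives
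$$R(F)=R(F-e)+q\,R(F-u-v).$$
By Lemma 2 and induction on the number of edges, $N(F)=R(F)$ for every forest. ∎

**Remarks.**

(a) For a forest $F$ with $n$ vertices,
$$N(F)=\sum_{M\text{ a matching of }F}q^{|M|}(q-1)^{n-2|M|}.$$
Indeed, the sum has the same initial values, and splitting it according to whether $e\in M$ gives the same recurrence.

(b) Replace the two entries $1$ on each edge $uv$ of a forest by any fixed non-zero entries $m_{uv},m_{vu}$. The hyperbola becomes $XY=m_{uv}m_{vu}c$, so the count is unchanged. For a tree, summing over the $(q-1)^{2n-2}$ choices of these entries gives [1, Proposition 3.3].

## 3. The distribution of the determinant

For $t\in\mathbb F_q^*$, let $N_t(G)$ be the number of $x$ with $D_G=t$. The bracket $[s=t]$ is $1$ if $s=t$ in $\mathbb F_q$, and $0$ otherwise.

**Theorem 3.** *Let $F$ be a forest and $t\in\mathbb F_q^*$. If $F$ has no perfect matching, then $N_t(F)=N(F)/(q-1)$. If $F$ has a perfect matching with $k$ edges, then*
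$$N_t(F)=\frac{N(F)-q^k}{q-1}+q^k\,[t=(-1)^k].$$

For paths, $D_F$ is a continuant, and these numbers can be extracted from [1, §§8–9]; see also Mabilat [5] for related counts. I have not seen the statement for general forests.

**Proof.** Return to the proof of Lemma 2, in the case $c\neq0$. The equation $XY=t$ has $q-1$ solutions. So does $XY-c=t$, unless $c=-t$, when it has $2q-1$. Hence, for every bridge $e=uv$,
$$N_t(G)=N_t(G-e)+q\,N_{-t}(G-u-v).$$
By Lemma 2, the differences $E_t(G)=N_t(G)-N(G)/(q-1)$ satisfy this recurrence too.

If $G$ has an isolated vertex $v$, then $D_G=x_vD_{G-v}$ takes all non-zero values equally often, so $E_t(G)=0$. Therefore, if $v$ is a leaf of $F$ with neighbour $u$,
$$E_t(F)=q\,E_{-t}(F-u-v).$$
Moreover, $F$ has a perfect matching exactly when $F-u-v$ has one.

Repeat this deletion until no edges remain. If $F$ has no perfect matching, we reach a non-empty edgeless graph, so $E_t(F)=0$. Otherwise we reach the empty graph after $k$ steps, so
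$$E_t(F)=q^k\left([t=(-1)^k]-\frac1{q-1}\right).\qquad ∎$$

## 4. Cycles

Bacher derives the next theorem from an identity in the group ring $\mathbb Z[\mathrm{SL}_2(\mathbb F_q)]$ [1, §§8–9]. We deduce it from Theorem 3 for the path.

**Theorem 4** (Bacher [1, Theorem 1.2]). *For the cycle $C_n$ with $n\ge3$,*
$$q^n-N(C_n)=\begin{cases}\dfrac{q^{n+1}-1}{q^2-1}&\text{if $n$ is odd},\\[3mm] \dfrac{(q^k-1)(q^{k+1}-1)}{q^2-1}+q^k\,[1=(-1)^k]&\text{if } n=2k.\end{cases}$$

The bracket equals $1$ exactly when $k$ or $q$ is even, so this covers all the cases listed in [1].

**Proof.** Let $P_n$ be the path on $1,\dots,n$, and let $K_{i,j}$ be the determinant $D$ of its subpath $i,\dots,j$. Write
$$K=K_{1,n},\quad a=K_{1,n-1},\quad b=K_{2,n},\quad c=K_{2,n-1},\quad \varepsilon=(-1)^n.$$
The last-row expansion $K_{i,j}=x_jK_{i,j-1}-K_{i,j-2}$ gives by induction
$$\begin{pmatrix}x_1&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}x_n&-1\\1&0\end{pmatrix}=\begin{pmatrix}K&-a\\ b&-c\end{pmatrix}.$$
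Taking determinants yields the classical identity $ab-Kc=1$.

In the permutation expansion of $D_{C_n}$, the edge $\{1,n\}$ is unused, or is used as a transposition, or lies in one of two $n$-cycles of sign $-\varepsilon$. Thus
$$D_{C_n}=K-c-2\varepsilon.$$

Fix $x_1,\dots,x_{n-1}$. Both $D_{C_n}$ and $K-\varepsilon$ are affine functions of $x_n$ with slope $a$. If $a\neq0$, each has exactly one zero. If $a=0$, then $Kc=-1$, so $K\neq0$ and $K\,D_{C_n}=(K-\varepsilon)^2$; the two functions then have the same zeros. Consequently
$$q^n-N(C_n)=N_\varepsilon(P_n).\tag{2}$$

Lemma 2, applied to an end edge, gives $N(P_n)=(q-1)N(P_{n-1})+qN(P_{n-2})$. Since $N(P_0)=1$ and $N(P_1)=q-1$, we get
$$N(P_n)=\frac{q^{n+1}+(-1)^n}{q+1}.$$
The path has a perfect matching exactly when $n$ is even. The result follows from (2) and Theorem 3, using for $n=2k$ that
$$N(P_{2k})-q^k=\frac{(q^k-1)(q^{k+1}-1)}{q+1}.\qquad ∎$$

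## 5. Complete graphs

Bacher's proof passes through the formula for stars and then counts tuples of non-zero elements with non-zero sum [1, §10]. The step through stars can be omitted.

**Theorem 5** (Bacher [1, Theorem 1.3]). *For the complete graph $G$ on $n\geq1$ vertices,*
$$N(G)=n(q-1)^{n-1}+\frac{(q-1)^{n+1}+(-1)^n}{q}.$$

**Proof.** Put $d_i=x_i-1$. The operator is $\operatorname{diag}(d)$ plus the all-ones matrix, so multilinearity in the columns gives
$$D_G=\prod_i d_i+\sum_i\prod_{j\ne i}d_j.$$
This vanishes if at least two $d_i$ are zero. It is non-zero if exactly one is zero, which contributes $n(q-1)^{n-1}$.

If no $d_i$ is zero, put $y_i=1/d_i$. The condition $D_G\ne0$ becomes $1+y_1+\dots+y_n\neq0$. Let $s_n$ count the $y\in(\mathbb F_q^*)^n$ satisfying it. A tuple violating it is determined by its first $n-1$ entries, which need only satisfy $1+y_1+\dots+y_{n-1}\ne0$. Hence $s_n+s_{n-1}=(q-1)^n$ with $s_0=1$. By induction, $s_n=\big((q-1)^{n+1}+(-1)^n\big)/q$. ∎
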